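# A short proof of the sharp contraction bound under $c$-interior pointwise maximal leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosse, Saeidian, Oechtering and Skoglund bounded the total variation contraction coefficient of any kernel that satisfies $\varepsilon$-pointwise maximal leakage for all priors with density at least $c$. We give a short, self-contained proof of the bound and of its sharpness. The bound follows by integrating one inequality between a maximum and a minimum. One randomized-response kernel attains it in every privacy regime, provided the input space splits into three sets of positive measure. We solve the remaining two-atom case exactly. This reveals one exception to the published sharpness claim.

## 1. The theorem

Let $(\mathcal X,\mu)$ be a finite measure space. Fix $\varepsilon>0$ and $0<c<1/\mu(\mathcal X)$, and put

$$\lambda=e^\varepsilon,\qquad d=1-c\mu(\mathcal X).$$

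Let $\mathcal P$ be the set of probability measures $P\ll\mu$, and let $\mathcal P_c=\{R\in\mathcal P:R\ge c\mu\}$. For a Markov kernel $K$ from $\mathcal X$ to any measurable space, write $PK(B)=\int K(B|x)\,P(dx)$.

Call $K$ **private** if

$$K(B|x)\le\lambda\,RK(B)\qquad\text{for all }x,\text{ all events }B,\text{ and all }R\in\mathcal P_c. \tag{1}$$

This is $c$-interior $\varepsilon$-pointwise maximal leakage [1, Definition 6]. As in [1, Definition 2], the contraction coefficient, or Dobrushin coefficient, is

$$\eta(K)=\sup_{P\ne Q\in\mathcal P}\frac{\mathrm{TV}(PK,QK)}{\mathrm{TV}(P,Q)}.$$

An *atom* is a set of positive measure that cannot be split into two sets of positive measure. We assume that $\mathcal X$ is not itself an atom, since otherwise $\mathcal P$ has only one element. Define

$$\eta_*=\min\left\{1,\ \frac{\lambda-1}{1+\lambda d}\right\}.$$

Equivalently, $\eta_*$ is the largest $t\in[0,1]$ such that

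$$1+t\le\lambda(1-dt). \tag{2}$$

**Theorem.**

**(a)** Every private kernel satisfies $\eta(K)\le\eta_*$.

**(b)** Some private kernel with two outputs has $\eta(K)=\eta_*$, unless $\mathcal X$ is the disjoint union of two atoms $A_1,A_2$ with

$$\lambda c\mu(A_1)<1<\lambda c\mu(A_2). \tag{3}$$

**(c)** In that exceptional case, the maximum of $\eta(K)$ over all private kernels is

$$\frac{\lambda-1}{\lambda(1-c\mu(A_1))}<\eta_*.$$

The main theorem of [1] (Theorem 3 there) asserts (a), and asserts (b) without the exception. We therefore prove its bound in full, and its sharpness claim in every case where that claim is true. The exception never arises for counting measure or Lebesgue measure, the two examples treated in [1].

## 2. Previous work and what is new

Under local differential privacy, which corresponds to $d=1$, the bound $(\lambda-1)/(\lambda+1)$ is due to Kairouz, Oh and Viswanath [3]. Diaz, Sankar and Kairouz [4] gave a direct proof. They also proved the bound $\min\{1,\lambda-1\}$ under maximal leakage, which covers $d=0$. Grosse, Saeidian, Oechtering and Skoglund obtained $\eta_*$, first for finite alphabets [2] and then for general spaces [1].

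The simplest proof I know of the general statement is the one in [1]. It has four steps.

1. Minimize the right side of (1) over priors by a limiting argument, to get constraints on pairs of input points (Lemma 1 and Appendix A). This uses a standing assumption that the extrema of $K(B|\cdot)$ equal its essential extrema.
2. Invoke Dobrushin's two-point formula [5], and add the constraints for an event and its complement.
3. For sharpness, choose a set of roughly half the total mass. Build one kernel for small $\varepsilon$ and another for large $\varepsilon$, and compute their leakage (main text and Appendix C).
4. If there is no such set, decompose $\mu$ into atomic and non-atomic parts, randomize one atom, and build two more kernels (Appendix C).

The present proof makes the following changes.

- **The upper bound never passes to individual input points.** It needs no minimization over priors, no limit, no regularity assumption and no two-point formula. The cancellation in step 2 becomes a single integration.
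- **Sharpness needs no bisection of $\mathcal X$.** Any partition into three sets of positive measure will do. One kernel covers all $\varepsilon$, with or without atoms, and its privacy check is inequality (2) itself.
- **The exception (3) is identified**, together with the correct constant in that case.

Section 5 also derives the hockey-stick extension [1, Theorem 4] without the linear program used in [1].

Several ingredients are borrowed. The identity $\int\max(p,q)=1+\mathrm{TV}$ is used for the same purpose in [4]. Rescaling the two parts of $P-Q$ is the classical device behind Dobrushin's formula. Our kernel is a form of Warner's randomized response [6]. Its special case with counting measure and $\eta_*=1$ appears in [2], and the ratio $(1+t)/(1-dt)$ appears in the analysis of a mean estimator in [1, Appendix K]. No result from these papers is assumed below.

## 3. The proof

### The upper bound

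Let $K$ be private, let $P,Q\in\mathcal P$, and put $t=\mathrm{TV}(PK,QK)$. Since $P,Q\ll\mu$, the laws $PK,QK$ have densities $p,q$ with respect to $\mu K$.

The priors $c\mu+dP$ and $c\mu+dQ$ belong to $\mathcal P_c$. (Here $dP$ means the number $d$ times $P$.) Their output densities are $c+dp$ and $c+dq$. Averaging (1) over $x\sim P$ or $x\sim Q$ shows that each of $p,q$ is at most $\lambda$ times each of these densities. That is,

$$\max(p,q)\le\lambda\bigl(c+d\min(p,q)\bigr)\qquad \mu K\text{-a.e.}$$

Against $\mu K$, the functions $\max(p,q)$, $\min(p,q)$ and $c$ integrate to $1+t$, $1-t$ and $1-d$ respectively. So integrating gives (2), and hence

$$\mathrm{TV}(PK,QK)\le\eta_*\qquad\text{for all }P,Q\in\mathcal P.$$

If $\delta=\mathrm{TV}(P,Q)>0$, apply this to $(P-Q)_+/\delta$ and $(Q-P)_+/\delta$. These lie in $\mathcal P$ and their difference is $(P-Q)/\delta$. Thus $\mathrm{TV}(PK,QK)\le\eta_*\delta$, which proves (a). ∎

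### Sharpness

Suppose $\mathcal X$ has a partition into three sets of positive measure, labelled so that $\mu(A_1)\le\mu(A_2)\le\mu(A_3)$. Let $h$ take the values

$$1,\qquad -1,\qquad \frac{\mu(A_2)-\mu(A_1)}{\mu(A_3)}$$

on $A_1,A_2,A_3$ respectively. Then $|h|\le1$, and $h$ has integral zero against $\mu$. With $t=\eta_*$, define

$$K(y|x)=\frac{1+y\,t\,h(x)}2,\qquad y\in\{-1,1\}.$$

For $R\in\mathcal P_c$, the measure $R-c\mu$ is nonnegative and has mass $d$, so $|\mathbb E_R h|\le d$. By (2),

$$K(y|x)\le\frac{1+t}2\le\lambda\,\frac{1-dt}2\le\lambda\,RK(y).$$

So $K$ is private. The inputs $\mu(\cdot|A_1)$ and $\mu(\cdot|A_2)$ are at distance $1$, and their outputs are at distance $t$. With (a), this gives $\eta(K)=\eta_*$. ∎

If no such partition exists, then $\mathcal X$ consists of exactly two atoms. We treat that case next.

## 4. Two atoms

Optimal mechanisms for binary inputs are studied in [7, 8], and I claim no novelty for the kernel in this section. The purpose here is to decide exactly when $\eta_*$ is attained.

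Let $A_1,A_2$ be the two atoms, with $\mu(A_1)\le\mu(A_2)$. Put

$$m_i=c\mu(A_i),\qquad w_i=(1-\lambda m_i)_+,\qquad D=\lambda-1+w_1+w_2.$$

We show that the maximum of $\eta(K)$ over private kernels is $(\lambda-1)/D$.

**Bound.** Densities are almost everywhere constant on atoms, so $\mathcal P$ consists of the mixtures of $U_1=\mu(\cdot|A_1)$ and $U_2=\mu(\cdot|A_2)$. Hence $\eta(K)$ equals $t=\mathrm{TV}(U_1K,U_2K)$.

Choose an event $B_1$ with $U_1K(B_1)-U_2K(B_1)=t$, and let $B_2$ be its complement. Put $r_1=U_2K(B_1)$ and $r_2=U_1K(B_2)$. Then

$$U_iK(B_i)=t+r_i,\qquad t+r_1+r_2=1.$$

The prior $m_iU_i+(1-m_i)U_{3-i}$ lies in $\mathcal P_c$ and gives $B_i$ output probability $r_i+m_it$. Averaging (1) over $x\sim U_i$ gives

$$t+r_i\le\lambda(r_i+m_it). \tag{4}$$

Since $t,r_i\ge0$, inequality (4) is equivalent to $(\lambda-1)r_i\ge w_it$. Therefore

$$\lambda-1=(\lambda-1)(t+r_1+r_2)\ge Dt.$$

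**Attainment.** Take $t=(\lambda-1)/D$ and $r_i=w_i/D$. These satisfy (4) and $t+r_1+r_2=1$. Define

$$K(i|x)=r_i+t\,\mathbf 1_{A_i}(x),\qquad i=1,2.$$

Every $R\in\mathcal P_c$ has $RK(i)\ge r_i+m_it$, so $K$ is private by (4). Its coefficient is $t$.

**Comparison with $\eta_*$.** Put $u=1-\lambda m_1$ and $v=1-\lambda m_2$. Since $1+\lambda d=\lambda-1+u+v$,

$$\eta_*=\frac{\lambda-1}{\lambda-1+(u+v)_+},\qquad \max_K\eta(K)=\frac{\lambda-1}{\lambda-1+u_++v_+}.$$

These are equal unless $u>0>v$, which is condition (3). In that case the second is strictly smaller, and its denominator is $\lambda(1-m_1)$. This completes the proof of (b) and (c). ∎

**Example.** Let $\mathcal X=\{1,2\}$, $\mu=(1,3)$, $c=1/8$ and $\lambda=4$, so that $\eta_*=1$. A kernel with $\eta(K)=1$ has an event $B$ with $K(B|1)=1$ and $K(B|2)=0$. For the prior $(1/8,7/8)$, condition (1) would then read $1\le1/2$. So no private kernel attains $\eta_*$. By (c), the true maximum is $6/7$.

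## 5. Complements

The theorem is now proved. This section recovers the variants and the extension of it given in [1].

**Inputs restricted to $\mathcal P_c$.** Replacing $P,Q$ by $c\mu+dP$ and $c\mu+dQ$ multiplies both the input distance and the output distance by $d$. So $\eta(K)$ is unchanged if its supremum is restricted to $\mathcal P_c$, and the theorem holds verbatim for the restricted coefficient.

**Individual input points.** Suppose, as [1] does, that the supremum and infimum of each $K(B|\cdot)$ equal its essential supremum and infimum. For $s>0$, condition $\mu$ on the sets where $K(B|\cdot)$ is within $s$ of these two values. Applying (a) to the resulting pair gives $K(B|x)-K(B|x')\le\eta_*+2s$ for all $x,x'$. Hence $\mathrm{TV}(K(\cdot|x),K(\cdot|x'))\le\eta_*$ as well. Our extremal kernels satisfy this assumption, because they are constant on each of two or three sets of positive measure.

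**Hockey-stick divergence.** For $\gamma\ge1$, let $E_\gamma(P\|Q)=\sup_B\,[P(B)-\gamma Q(B)]$. If $\lambda(1-d)<1$, put

$$\gamma^*=\frac{\lambda d}{1-\lambda(1-d)}>1,\qquad \Psi_\gamma=\eta_*\left(\frac{\gamma^*-\gamma}{\gamma^*-1}\right)_+.$$

Otherwise put $\Psi_\gamma=\eta_*$.

**Corollary** ([1, Theorem 4]). *If $K$ is private, then $E_\gamma(PK\|QK)\le\Psi_\gamma\,E_\gamma(P\|Q)$ for all $P,Q\in\mathcal P$ and $\gamma\ge1$.*

The proof in [1] uses the two-point formula of [9] and a linear program with ten dual variables. The standard convexity of $E_\gamma$ in $\gamma$ is enough.

*Proof.* We first show that

$$E_\gamma(PK\|QK)\le\Psi_\gamma\qquad\text{for all }P,Q\in\mathcal P. \tag{5}$$

The left side is a supremum of nonincreasing affine functions of $\gamma$, so it is convex and nonincreasing. At $\gamma=1$ it is at most $\eta_*$, by (a). It therefore suffices to show that it vanishes at $\gamma^*$ when $\lambda(1-d)<1$.

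Use the densities of Section 3 and put $g=c+dq$. Integrating (1) against $c\mu$, with $R=c\mu+dQ$, gives $c\le\lambda(1-d)g$ almost everywhere. Hence $(1-\lambda(1-d))g\le dq$, and so $p\le\lambda g\le\gamma^*q$. This proves (5).

Now let $\delta=E_\gamma(P\|Q)\in[0,1]$. If $\delta=0$, then $P\le\gamma Q$, so $PK\le\gamma QK$ and we are done. Otherwise the positive and negative parts of $P-\gamma Q$ have masses $\delta$ and $\delta+\gamma-1\ge\gamma\delta$. Normalizing them to $P',Q'\in\mathcal P$ gives

$$P-\gamma Q\le\delta\,(P'-\gamma Q').$$

Apply $K$ to both sides and use (5) for $P',Q'$. ∎
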